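\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sine-Gordon asymptotics without steepest descent]
{Asymptotics for the sine-Gordon equation in the quarter plane without nonlinear steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We give a short proof of the theorem of Huang and Lenells which describes quarter-plane solutions of the sine-Gordon equation in four asymptotic sectors. The Riemann-Hilbert problem is equivalent to an equation $(I+K)f=g$ with $K$ skew-adjoint. Together with Lorentz invariance, this bounds all derivatives of the solution with respect to the rapidity. Along each ray inside the light cone, the sine-Gordon equation is then a pendulum equation with a small forcing term, and the uniform error estimates follow by integrating it. No lenses, $\bar\partial$-extensions, local parametrices, or small-norm problems are needed. The logarithmic term in the known error bound for the radiation sector disappears. We also treat solitons and express their effect on the radiation in closed form.
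\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Large solutions of the sine-Gordon equation
\begin{align}\label{sg}
u_{tt}-u_{xx}+\sin u=0
\end{align}
can be followed for all time because they are encoded in a Riemann-Hilbert (RH) problem which depends on $x$ and $t$ only through an oscillatory exponential. On the line, Cheng, Venakides, and Zhou \cite{CVZ} found the asymptotics of solitonless solutions by the nonlinear steepest descent method of Deift and Zhou \cite{DZ}. The RH problem for the quarter plane $\{x\geq0,\,t\geq0\}$ goes back to Fokas and Its \cite{FI92}. Its asymptotic analysis is the main result of Huang and Lenells \cite[Theorem 3.6]{HL}. In the absence of solitons, they showed the following.
\begin{enumerate}[$-$]
\item In Sector I, where $x\geq t$, the solution decays faster than any power of $x$.
\item In Sector II, where $x/t\to1$, it is smaller than any power of $1-x/t+1/t$.
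\item In Sector III, where $x<t$, it is an explicit modulated wave of size $t^{-1/2}$.
\item In Sector IV, where $x/t\to0$, its decay is governed by the order of vanishing of the reflection coefficient at $k=1$.
\end{enumerate}

The proof in \cite[Sections 6--10]{HL} splits the spectral functions into analytic parts and remainders, deforms the contour according to the sector, inserts parabolic cylinder parametrices at the stationary points $\pm k_0$, and estimates the resulting small-norm problems. The estimates must be uniform as $k_0\to0$, where the stationary points collide with a pole of the phase, and as $k_0\to1$, where they reach the self-intersections of the contour. We know of no other proof of the quarter-plane theorem. For problems on the line there are the $\bar\partial$-method \cite{DM}, applied to \eqref{sg} by Chen, Liu, and Lu \cite{CLL}, and the real-variable method of Varzugin \cite{V} and Do \cite{Do}. Both dispense with analytic approximation, but both retain the quantitative comparison with a model RH problem.

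In this paper we obtain the error estimates inside the light cone from equation \eqref{sg} itself. Write $t=\tau\cosh y$ and $x=\tau\sinh y$. The solution is a smooth functional of the jump matrix, with bounds that do not see the oscillation, and a shift of $y$ merely dilates the reflection coefficient. Hence all $y$-derivatives of the solution are bounded, and \eqref{sg} becomes the ordinary differential equation
$$u_{\tau\tau}+\tau^{-1}u_\tau+\sin u=O(\tau^{-2}).$$
This equation gives the form of the asymptotics in Sector III with a uniform error, and it also gives Sector IV. One complex constant on each ray remains to be found. That is a computation for a \emph{fixed} $k_0$ in which \emph{no rate of convergence} is required, so neither of the two collisions has to be analyzed.

Several ingredients are borrowed. The reduction of a Klein-Gordon equation to an ordinary differential equation in $\tau$ goes back to Klainerman \cite{K}. It was used to prove modified scattering for small data by Delort \cite{D} and by Lindblad and Soffer \cite{LS}, and our Lemma \ref{pendulumlemma} is their argument. The singular integral equation is that of Beals and Coifman \cite{BC}, and its solvability for positive jump matrices is classical \cite{Z}. The function $\delta$ is taken from \cite{DZ}, and Lemma \ref{L2lemma} is a crude estimate of the kind used in \cite{V,Do}. Reading off the constants from Weber's equation is the idea of Zakharov and Manakov \cite{ZM} and, in the spectral variable, of Its \cite{I}. What we add is the observation that positivity and Lorentz invariance supply, for large data, the a priori bounds that these arguments need, together with the treatment of Sector IV by differentiation in $y$. No result of \cite{HL} is used.

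\subsection{Organization of the paper}
Section \ref{specsec} formulates the RH problem and Section \ref{mainsec} states the main theorem. The proof occupies Sections \ref{overviewsec}--\ref{IVsec}. Solitons are added in Section \ref{solitonsec}.

\subsection{Notation}
\begin{enumerate}[$-$]
\item $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, $[M]_j$ is the $j$th column of $M$, and $f^*(k)=\overline{f(\bar k)}$.

\item $D_1$ and $D_2$ are the parts of the upper half-plane $\C_+$ outside and inside the unit circle, and $D_4$ and $D_3$ are their mirror images in $\C_-$. The contour $\Gamma=\R\cup\{|k|=1\}$ has $D_1\cup D_3$ on its $+$ side. For problems posed on $\R$ alone, the $+$ side is $\C_+$.

\item For $\Sigma=\Gamma$ or $\R$, we write $\dot E^2(\C\setminus\Sigma)$ for the Smirnov class. It consists of the Cauchy transforms of functions in $L^2(\Sigma)$, each element being the transform of its own jump. It is stable under multiplication by bounded analytic functions, and contains those which are $O(1/k)$ at infinity; see \cite{L}.

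\item $H^2_\pm\subset L^2(\R)$ are the Hardy spaces of $\C_\pm$, $P_\pm$ are the orthogonal projections onto them, and $\|\cdot\|$ is the $L^2$ norm. By Plancherel's theorem,
\begin{align}\label{plancherel}
\|P_\pm f\|^2=\frac1{2\pi}\int_0^\infty\bigg|\int_\R f(k)e^{\mp isk}dk\bigg|^2ds.
\end{align}

\item We set $\zeta=x/t$, $\xi=(t+x)/2$, $\eta=(t-x)/2$, and
$$\phi(k)=k\xi+\frac\eta k,\qquad\omega(k)=\frac k{(k+i)^2}.$$
The phase $\phi$ is called $2\theta$ in \cite{HL}. For $|x|<t$ we also use
$$k_0=e^{-y}=\sqrt{\frac{1-\zeta}{1+\zeta}},\qquad\tau=\sqrt{t^2-x^2}=\frac{2k_0t}{1+k_0^2},\qquad\hat k=\frac k{k_0},$$
so that $\xi=\frac\tau2e^y$, $\eta=\frac\tau2e^{-y}$, and $\phi=\frac\tau2(\hat k+\hat k^{-1})$.

\item $\chi$ is a smooth even real function which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The letters $C$ and $c$ stand for positive constants.
\end{enumerate}

\section{Spectral functions}\label{specsec}
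The data are two functions $r_1$ and $h$.

\begin{assumption}\label{dataassumption}
\begin{enumerate}[$(1)$]
\item $r_1\in C^\infty(\R)$ has an asymptotic expansion $\sum_{j\geq1}r_{1,j}k^{-j}$ as $|k|\to\infty$, which may be differentiated any number of times.
\item Apart from finitely many poles in $D_2$, the function $h$ is analytic in $D_2$ and smooth on $\bar D_2$.
\item $r_1(k)=\overline{r_1(-\bar k)}$ and $h(k)=\overline{h(-\bar k)}$.
\item The function $r=r_1+h$ on $[-1,1]$ vanishes at $\pm1$ and vanishes to infinite order at $0$.
\end{enumerate}
\end{assumption}

This is the hypothesis of \cite[Theorem 3.6]{HL}, except that we allow $h$ to have poles. For a function $R$ on $\R$, let
$$V(R)=\begin{pmatrix}1+|R|^2&\bar R\\R&1\end{pmatrix}=\begin{pmatrix}1&\bar R\\0&1\end{pmatrix}\begin{pmatrix}1&0\\R&1\end{pmatrix}.$$
Define $J=V(r_1e^{i\phi})$ on $\R\setminus[-1,1]$, $J=V(re^{i\phi})^{-1}$ on $(-1,1)$, and
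$$J=\begin{pmatrix}1&0\\-he^{i\phi}&1\end{pmatrix}\ \text{ on }\bar D_1\cap\bar D_2,\qquad
J=\begin{pmatrix}1&-h^*e^{-i\phi}\\0&1\end{pmatrix}\ \text{ on }\bar D_3\cap\bar D_4.$$
The quarter-plane RH problem is
\begin{align}\label{RHM}
M\in I+\dot E^2(\C\setminus\Gamma),\qquad M_+=M_-J\ \text{ a.e. on }\Gamma.
\end{align}
Writing $M(0)$ for the nontangential limit at $k=0$, the associated quarter-plane solution is
\begin{align}\label{udef}
u(x,t)=2\arg\big(M_{11}(0)+iM_{21}(0)\big).
\end{align}

\section{Main result}\label{mainsec}
For $0\leq\zeta<1$, put $L(s)=\ln(1+|r(s)|^2)$, $\nu=L(k_0)/2\pi$, and
\begin{align}\label{alphadef}
\alpha=\tau-\nu\ln(4\tau)-\frac\pi4+\arg r(k_0)+\arg\Gamma(i\nu)-\frac1\pi\int_{-k_0}^{k_0}\ln(k_0-s)\,dL(s).
\end{align}
If $r(k_0)=0$, then $\sqrt\nu e^{i\alpha}$ is understood to be zero.

\begin{theorem}[Asymptotics of quarter-plane solutions]\label{mainth}
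Under Assumption \ref{dataassumption}, problem \eqref{RHM} has a unique solution for all $x,t\geq0$, and $M(0)$ exists and is a rotation matrix. For a suitable branch of the argument in \eqref{udef}, the function $u$ is smooth on the closed quarter plane and tends to zero uniformly as $(x,t)\to\infty$.

Let $N\geq1$, and let $Z\geq0$ be any integer such that $r^{(j)}(1)=0$ for $0\leq j\leq Z$. Then, uniformly in the indicated ranges,
\begin{subequations}
\begin{align}\label{secI}
&\text{\upshape Sector I:}&&u=O(x^{-N}),&&x\geq t,\ x>1,\\ \label{secII}
&\text{\upshape Sector II:}&&u=O\big((1-\zeta)^N+t^{-N}\big),&&\tfrac12\leq\zeta\leq1,\ t>1,\\ \label{secIII}
&\text{\upshape Sector III:}&&u=-2\sqrt{\frac{2(1+k_0^2)\nu}{k_0t}}\sin\alpha+O\Big(\frac1{k_0t}\Big),&&0\leq\zeta<1,\ t>2,\\ \label{secIV}
&\text{\upshape Sector IV:}&&u=O\big(\zeta^{Z+2}+t^{-\frac Z2-1}\big),&&0\leq\zeta\leq\tfrac12,\ t>1.
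\end{align}
\end{subequations}
\end{theorem}
\begin{proof}
See Sections \ref{overviewsec}--\ref{IVsec}.
\end{proof}

\begin{remark}\upshape
This contains \cite[Theorem 3.6]{HL}, where the error in \eqref{secIII} has the additional term $t^{-1}\ln t$. The construction theorems of \cite{HL}, which identify $u$ as the solution of an initial-boundary value problem, are separate statements. We neither use nor reprove them.
\end{remark}

\section{Proof of Theorem \ref{mainth}: Overview}\label{overviewsec}
In Section \ref{linesec} we show that $u$ differs by a rapidly decaying function from a solution $v$ of \eqref{sg} on the whole line. This step is the same for all sectors. Sectors I and II then reduce to a linear estimate. In Sector III we bound the $y$-derivatives of $v$, integrate the pendulum equation, and identify the constant of integration. Sector IV follows by differentiating the pendulum equation at $y=0$.

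All oscillatory integrals will be bounded by integration by parts, in the following form.

\begin{lemma}\label{ibplemma}
Let $\Omega\subset\R$ be a finite union of open intervals on which $\im\psi\geq0$, $\psi'\neq0$, and
$$|f^{(j)}|\leq f_0\ell^{-j},\qquad|\psi^{(j+1)}|\leq C|\psi'|\ell^{-j},\qquad0\leq j\leq N,$$
for some positive functions $f_0$ and $\ell$. If $f$ vanishes at the ends of the intervals so fast that $N$ integrations by parts produce no boundary terms, then
$$\bigg|\int_\Omega fe^{i\psi}\bigg|\leq C\int_\Omega\frac{f_0}{(\ell|\psi'|)^N}.$$
\end{lemma}
\begin{proof}
Each integration by parts replaces $f$ by $i(f/\psi')'$, and hence $f_0$ by $Cf_0/(\ell|\psi'|)$.
\end{proof}

\section{Proof of Theorem \ref{mainth}: Reduction to the line}\label{linesec}

\subsection{The RH problem on the line}
Let $X$ be the real Banach space of functions $R$ on $\R$ such that $R(-k)=\overline{R(k)}$ and $\|R\|_X=\|R/\omega\|_{L^\infty}<\infty$. Multiplication by $e^{i\phi}$ is an isometry of $X$. We call a map from $X$ to a Banach space \emph{regular} if it is smooth and if it and each of its Fr\'echet derivatives are bounded on bounded sets.

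\begin{lemma}\label{linelemma}
For each $R\in X$ there is a unique $m=m[R]\in I+\dot E^2(\C\setminus\R)$ with $m_+=m_-V(R)$. It has the following properties, with constants that are uniform for $R$ in bounded sets.
\begin{enumerate}[$(a)$]
\item $\det m=1$ and $|m|\leq C$ on $\C\setminus\R$. Moreover,
\begin{align}\label{symm}
m(k)=\sigma_2\overline{m(\bar k)}\sigma_2=\overline{m(-\bar k)}.
\end{align}
\item The maps $R\mapsto m_\pm-I\in H^2_\pm$ are regular. Each Fr\'echet derivative of $R\mapsto m(k)$ is bounded by $C|k|/|\im k|$.
\item There is a regular function $\U:X\to\R$ such that $\U(0)=0$ and
$$m(0)=\begin{pmatrix}\cos\frac{\U(R)}2&-\sin\frac{\U(R)}2\\ \sin\frac{\U(R)}2&\cos\frac{\U(R)}2\end{pmatrix}.$$
\item $|\U(R)|\leq C\big|\int_\R R(k)k^{-1}dk\big|+C\|P_-R\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The jump condition says that corresponding rows of $m_+$ and $m_-$ have the form $(a+Rb,\,b)$ and $(a,\,b-\bar Ra)$. For the first row, the analyticity conditions are therefore equivalent to $(a-1,b)\in H^2_-\oplus H^2_+$ and
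\begin{align}\label{abeq}
a+P_-(Rb)=1,\qquad b-P_+(\bar Ra)=0.
\end{align}
This is the equation $(I+K)(a-1,b)=(0,P_+\bar R)$, where
$$K(f,g)=\big(P_-(Rg),-P_+(\bar Rf)\big).$$
The operator $K$ is skew-adjoint on $H^2_-\oplus H^2_+$. Hence $I+K$ is invertible and
\begin{align}\label{resolvent}
\|(I+K)^{-1}\|\leq1.
\end{align}
The second row is governed by the same operator, and conjugating \eqref{abeq} shows that it is obtained by replacing $(a,b)$ with $(-\bar b,\bar a)$. Thus $m$ exists and is unique, the second column of $m_+$ is $(b,\bar a)^T$, and
\begin{align}\label{mrep}
m(k)=I+\frac1{2\pi i}\int_\R\begin{pmatrix}Rb&\bar Ra\\R\bar a&-\bar R\bar b\end{pmatrix}(s)\frac{ds}{s-k}.
\end{align}
Uniqueness gives \eqref{symm}. The function $\det m-1$ belongs to $H^1+H^2$ in both half-planes and has no jump, so it vanishes. On $\R$ this means that
$$|a|^2+|b|^2=1.$$
So $m_\pm$ are bounded, and Poisson's formula yields $(a)$.

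Since $K$ is a bounded real-linear function of $R$, \eqref{resolvent} shows that $R\mapsto(a-1,b)$ is regular. Hence so is $R\mapsto m_\pm-I$. As $\omega(s)/s\in L^1\cap L^2$, the matrix in \eqref{mrep} divided by $s$ is a regular $L^1$-valued function of $R$. The inequality $|s-k|\geq|s||\im k|/|k|$ now gives $(b)$. By dominated convergence, it also shows that $m(k)$ and its Fr\'echet derivatives converge as $k\to0$ nontangentially, and that $m(0)$ is regular. By $(a)$, $m(0)$ is a rotation. Its angle lifts to the simply connected space $X$, which proves $(c)$.

Let $\Delta$ be the right-hand side of $(d)$. We have $\|(a-1,b)\|\leq\|P_+\bar R\|=\|P_-R\|$, so \eqref{mrep} gives $|m[sR](0)-I|\leq C\Delta$ for $0\leq s\leq1$. If $\Delta$ is small, then $(d)$ follows by continuity in $s$. Otherwise it holds because $\U$ is bounded on bounded sets.
\end{proof}

\subsection{Removal of the circle}
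Fix a large integer $n$. It will be taken as large as needed in terms of $N$ and $Z$. By Hermite interpolation in the variable $1/k$, there is a polynomial $g$ in $1/k$ such that $h-g=O((k\mp1)^{n+1})$ at $\pm1$ and $r_1+g=O(k^{-n-1})$ at infinity. (Similar rational functions are subtracted in \cite{HL}.) After averaging, we may assume that $g(k)=\overline{g(-\bar k)}$. Set
$$\rho=r\ \text{ on }[-1,1],\qquad\rho=r_1+g\ \text{ on }\R\setminus[-1,1].$$
Then $\rho\in C^n(\R)$ and, by Assumption \ref{dataassumption},
\begin{align}\label{rhobound}
|k^j\rho^{(j)}(k)|\leq C|\omega(k)|^n,\qquad0\leq j\leq n.
\end{align}
Let $\gamma$ be the upper unit semicircle, oriented from $-1$ to $1$, and define
$$S(k)=\frac{\omega(k)}{2\pi i}\int_\gamma\frac{(h-g)(s)e^{i\phi(s)}}{\omega(s)(s-k)}ds,\qquad k\in\bar\C_+\setminus\gamma.$$

\begin{lemma}\label{reductionlemma}
For $x,t\geq0$, problem \eqref{RHM} has a unique solution, and $M(0)=m[\rho e^{i\phi}+S](0)$. The maps $(x,t)\mapsto\rho e^{i\phi}\in X$ and $(x,t)\mapsto S\in X$ are $C^{n-2}$. If $n\geq2N$, then $\|S\|_X\leq C(1+\xi)^{-N}$, and the same bound holds for $|S(k)|$ at each fixed $k\in\C_+\setminus\Gamma$.
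\end{lemma}
\begin{proof}
Put $s=e^{i\vartheta}$ and $\ell=\sin\vartheta$ in the integral, so that $\phi=t\cos\vartheta+ix\sin\vartheta$. For $k$ real, or fixed in $\C_+\setminus\Gamma$, we have $|s-k|\geq c\ell$. Hence the $j$th derivative of the amplitude is $O(\ell^{n-j})$. If $x\geq t$, the integral is bounded by $C\int\ell^ne^{-x\ell}d\vartheta\leq C(1+x)^{-n}$. If $x\leq t$, then $|\phi_\vartheta|\geq t\ell$ and the higher derivatives of $\phi$ are $O(t)$, so Lemma \ref{ibplemma} gives the bound $C(1+t)^{-N}$. The substitution $s\mapsto-\bar s$ shows that $S(k)=\overline{S(-\bar k)}$, so $S\in X$. Differentiation under the integral shows that $S$ is smooth in $(x,t)$. Each derivative of $\rho e^{i\phi}$ costs one factor of $\omega$ in \eqref{rhobound}, so this function is $C^{n-2}$.

Let $f=S+ge^{i\phi}$ in $D_1$ and $f=S$ in $D_2$. We have $|e^{i\phi}|\leq1$ in $D_1$ because $|\eta|\leq\xi$, and the density defining $S$ is smooth and vanishes at $\pm1$. So $f$ is bounded and $O(1/k)$. Its jump across $\gamma$ is $he^{i\phi}$. Consequently, the substitution
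\begin{align}\label{Mtom}
m=M\begin{pmatrix}1&0\\f&1\end{pmatrix}\text{ in }\C_+,\qquad m=M\begin{pmatrix}1&-f^*\\0&1\end{pmatrix}\text{ in }\C_-
\end{align}
is a bijection of $I+\dot E^2(\C\setminus\Gamma)$ which cancels the jump on the circle. By the factorization of $V$, it turns the jump on $\R$ into $V(\rho e^{i\phi}+S)$. Since $f(0)=0$, the result follows from Lemma \ref{linelemma}.
\end{proof}

We choose the branch $u=\U(\rho e^{i\phi}+S)$ in \eqref{udef}. From now on,
$$m=m[\rho e^{i\phi}],\qquad v=\U(\rho e^{i\phi}).$$
The functions $u$ and $v$ are bounded and $C^{n-2}$. Since $\U$ is Lipschitz on bounded sets,
\begin{align}\label{uv}
u=v+O(\xi^{-N}).
\end{align}
It is therefore enough to prove \eqref{secI}--\eqref{secIV} for $v$.

\subsection{Lax pair}
The next lemma is the standard dressing argument.

\begin{lemma}
The function $v$ solves \eqref{sg}, and $\Psi=me^{-i\phi\sigma_3/2}$ satisfies
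\begin{align}\label{lax}
\Psi_\xi=-\frac i2(k\sigma_3+v_\xi\sigma_2)\Psi,\qquad\Psi_\eta=-\frac i{2k}(\sigma_3\cos v+\sigma_1\sin v)\Psi.
\end{align}
\end{lemma}
\begin{proof}
The jump matrix $V(\rho)$ of $\Psi$ does not depend on $\xi$ or $\eta$. So the functions
$$\Psi_\xi\Psi^{-1}=m_\xi m^{-1}-\frac{ik}2m\sigma_3m^{-1},\qquad k\Psi_\eta\Psi^{-1}=km_\eta m^{-1}-\frac i2m\sigma_3m^{-1}$$
have no jump. By Lemma \ref{linelemma} they belong to $(k\pm i)^2H^2_\pm$, so by Liouville's theorem they are polynomials of degree at most one. Letting $k\to i\infty$ gives the linear terms, and letting $k\to0$ gives the constant terms. This proves \eqref{lax}. The compatibility condition of \eqref{lax} is $v_{\xi\eta}+\sin v=0$, which is \eqref{sg}.
\end{proof}

\section{Proof of Theorem \ref{mainth}: Asymptotics in Sectors I and II}\label{IIIsec}
If $x\geq t$, let $\tilde\rho=\rho$. If $0\leq x<t$, let $\tilde\rho(k)=\rho(k)(1-\chi(\frac k{2k_0}))$, so that $\|\rho-\tilde\rho\|_X\leq Ck_0^{n-1}$. In both cases $\tilde\rho$ obeys \eqref{rhobound} uniformly, and $\eta/k^2\leq\xi/4$ wherever $\tilde\rho\neq0$. For $s\geq0$, the phase $\psi=\phi+sk$ therefore satisfies
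$$\psi'\geq\tfrac34(\xi+s),\qquad|\psi^{(j+1)}|\leq C\psi'|k|^{-j}$$
there. Lemma \ref{ibplemma} with $\ell=|k|$ gives
$$\int_\R k^{-l}\tilde\rho e^{i\phi}e^{isk}dk=O\big((\xi+s)^{-N-1}\big),\qquad l=0,1.$$
By \eqref{plancherel} and Lemma \ref{linelemma}$(d)$, we get $\U(\tilde\rho e^{i\phi})=O(\xi^{-N})$. Hence
\begin{align}\label{vII}
v=O(\xi^{-N})\ \text{ for }x\geq t,\qquad v=O(\xi^{-N}+k_0^{2N})\ \text{ for }0\leq x<t.
\end{align}
As $k_0^2\leq1-\zeta$, this proves \eqref{secI} and \eqref{secII}. In particular, $u(x,0)\to0$ as $x\to\infty$. Our branch $u$ is thus the same for all large $n$, and so it is $C^\infty$.

\section{Proof of Theorem \ref{mainth}: Asymptotics in Sector III}
The leading term in \eqref{secIII} equals $-4\sqrt{\nu/\tau}\sin\alpha$, and $k_0t\leq\tau\leq t$. For $\tau\leq1$ the formula holds because $u$ is bounded. We therefore assume that $\tau\geq1$.

\subsection{A priori bounds}
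We regard $m$ and $v$ as functions of $(\tau,y)$.

\begin{lemma}[Lorentz invariance]\label{lorentzlemma}
Let $E_j=(\partial_y-k\partial_k)^jm$. For $1\leq j\leq n-2$ we have $E_j\in\dot E^2(\C\setminus\R)$ and, uniformly in $\tau$ and $y$,
$$|\partial_y^jv|\leq C,\qquad\|(E_j)_+\|\leq C,\qquad|E_j(k)|\leq\frac{C|k|}{|\im k|}.$$
\end{lemma}
\begin{proof}
The phase is unchanged when $(y,k)$ is replaced by $(y+s,e^{-s}k)$. By uniqueness for the RH problem,
$$m(\tau,y+s,e^{-s}k)=m[R_s](k),\qquad v(\tau,y+s)=\U(R_s),$$
where $R_s(k)=\rho(e^{-s}k)e^{i\phi(\tau,y,k)}$. By \eqref{rhobound}, the $s$-derivatives of $R_s$ at $s=0$ are bounded in $X$ independently of $\tau$ and $y$. Now apply Lemma \ref{linelemma}$(b)$ and $(c)$.
\end{proof}

Since $\partial_y=\xi\partial_\xi-\eta\partial_\eta$ and $\tau\partial_\tau=\xi\partial_\xi+\eta\partial_\eta$, the Lax pair gives
\begin{align}\label{keq}
km_k+E_1=m_y=-\frac{i\tau}4(\hat k-\hat k^{-1})[\sigma_3,m]+Wm,
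\end{align}
where
$$W=\frac{i\tau}4\bigg(\frac{\sigma_1\sin v+\sigma_3(\cos v-1)}{\hat k}-\Big(v_\tau+\frac{v_y}\tau\Big)\sigma_2\bigg).$$

\begin{lemma}[Decay]\label{decaylemma}
$|v|+|v_\tau|\leq C\tau^{-1/2}$ uniformly for $\tau\geq1$ and $y\geq0$.
\end{lemma}
\begin{proof}
Evaluate \eqref{keq} at $\hat k=1+i\tau^{-1/2}$. Since $m$ is bounded, Cauchy's estimate gives $km_k=O(\sqrt\tau)$. The term $E_1$ and the commutator term are also $O(\sqrt\tau)$. As $m^{-1}$ is bounded, we get $W=O(\sqrt\tau)$, that is,
$$|\sin v|+|\cos v-1|+|v_\tau|\leq C\tau^{-1/2}.$$
On the connected set where $\tau$ is large, $v$ is thus within $C\tau^{-1/2}$ of one fixed multiple of $2\pi$. Letting $y\to\infty$ in \eqref{vII} shows that the multiple is zero.
\end{proof}

\subsection{The pendulum equation}
In terms of $w=\sqrt\tau v$, equation \eqref{sg} reads
\begin{align}\label{pendulum}
w_{\tau\tau}+w=\sqrt\tau\Big(v-\sin v+\frac{v_{yy}-v/4}{\tau^2}\Big).
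\end{align}
Let $p=\frac14(w-iw_\tau)e^{-i\tau}$. By Lemma \ref{decaylemma}, $p$ is bounded and
\begin{align}\label{vp}
v-iv_\tau=4\tau^{-1/2}pe^{i\tau}+O(\tau^{-3/2}).
\end{align}

\begin{lemma}\label{pendulumlemma}
There is a function $p_\infty(y)$ such that $p=p_\infty\tau^{-i|p_\infty|^2}+O(\tau^{-1/2})$ uniformly for $\tau\geq1$ and $y\geq0$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lorentzlemma} and \ref{decaylemma}, the right-hand side of \eqref{pendulum} is $w^3/(6\tau)+O(\tau^{-3/2})$. Since $w=4\re(pe^{i\tau})$ and $p_\tau=-\frac i4(w_{\tau\tau}+w)e^{-i\tau}$, we find
$$p_\tau=-\frac i\tau|p|^2p-\frac i{3\tau}\big(p^3e^{2i\tau}+3|p|^2\bar pe^{-2i\tau}+\bar p^3e^{-4i\tau}\big)+O(\tau^{-3/2}).$$
In particular $p_\tau=O(\tau^{-1})$. So, up to $O(\tau^{-2})$, each oscillatory term is the derivative of a function of size $O(\tau^{-1})$. Subtracting these functions from $p$, we obtain $\tilde p=p+O(\tau^{-1})$ with
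$$\tilde p_\tau=-\frac i\tau|\tilde p|^2\tilde p+O(\tau^{-3/2}).$$
Thus $(|\tilde p|^2)_\tau=O(\tau^{-3/2})$, and $|\tilde p|^2=\mu+O(\tau^{-1/2})$ for some $\mu=\mu(y)$. Then $(\tau^{i\mu}\tilde p)_\tau=O(\tau^{-3/2})$, and one more integration proves the lemma.
\end{proof}

This settles all questions of uniformity. In the computation of $p_\infty(y)$, we keep $y\geq0$ fixed and let constants depend on it.

\subsection{A rough approximation}
Define
$$\delta(k)=\exp\bigg(\frac1{2\pi i}\int_{-k_0}^{k_0}\frac{L(s)}{s-k}ds\bigg)
=\Big(\frac{k-k_0}{k+k_0}\Big)^{-i\nu}\exp\bigg(\frac i{2\pi}\int_{-k_0}^{k_0}\ln(k-s)\,dL(s)\bigg).$$
The functions $\delta^{\pm1}$ are bounded and belong to $1+\dot E^2(\C\setminus\R)$. We have $\delta^*=\delta^{-1}$, and $\delta_+=(1+|r|^2)\delta_-$ on $(-k_0,k_0)$. Let $d(k)$ be the distance from $k$ to $\{\pm k_0\}$. Since $L$ is smooth, differentiation and integration by parts give $|\delta_-^{(j)}|\leq Cd^{-j}$ for $j\leq2$.

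Let $R=\rho e^{i\phi}$, and let $a,b$ solve \eqref{abeq}. Write $\bar R\delta_-=b_0+b_1$, where $b_0$ is supported in $\{|k|\leq k_0\}$ and $b_1$ in $\{|k|\geq k_0\}$.

\begin{lemma}\label{L2lemma}
$\|a-\delta_-\|+\|b-b_0\|\leq C\tau^{-1/4}$ for large $\tau$.
\end{lemma}
\begin{proof}
Since $Rb_0=\delta_+-\delta_-$, we have $\delta_-+P_-(Rb_0)=1$. Together with \eqref{abeq}, this gives
$$(I+K)(a-\delta_-,\,b-P_+b_0)=\big(P_-(RP_-b_0),\,P_+b_1\big).$$
By \eqref{resolvent}, it suffices to bound $\|P_-b_0\|$ and $\|P_+b_1\|$. By \eqref{plancherel}, it then suffices to show that $\int b_0e^{isk}dk$ and $\int b_1e^{-isk}dk$ are $O(1/\lambda)$ for $s\geq0$, where $\lambda=s+\sqrt\tau$.

The derivative $\phi'=\xi(k^2-k_0^2)/k^2$ is negative for $|k|<k_0$ and positive for $|k|>k_0$. So in both integrals the phase $\psi=-\phi\pm sk$ has $|\psi'|=s+|\phi'|$. Split the amplitude using the cutoff $\chi(\lambda d)$. The part near $\pm k_0$ contributes $O(1/\lambda)$. On the other part, $d\geq1/\lambda$, and hence $|\psi'|\geq s+c\tau/\lambda\geq c\lambda$. Lemma \ref{ibplemma} with $N=2$ and $\ell=\min(d,|k|)$ bounds its contribution by
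$$C\lambda^{-2}\int_{d\geq1/\lambda}|\omega|^n\ell^{-2}dk\leq C\lambda^{-1}.\qedhere$$
\end{proof}

\subsection{A connection formula}
The next lemma is the Landau-Zener formula, including the phase. We prove it by a Laplace integral, as Majorana did \cite{M}.

\begin{lemma}\label{LZlemma}
Let $\kappa,q\in\C$ and $\nu=\frac1{2\pi}\ln(1+|q|^2)$. Suppose that the system
\begin{align}\label{LZ}
A'=i\kappa B,\qquad B'=-izB+i\bar\kappa A,\qquad z\in\R,
\end{align}
has a solution such that
\begin{align}\label{LZconditions}
A-z^{i\nu},\ B\in L^2(0,\infty),\qquad B-\bar qe^{-\pi\nu}|z|^{-i\nu}e^{-iz^2/2}\in L^2(-\infty,0).
\end{align}
Then $|\kappa|^2=\nu$ and
\begin{align}\label{kappa}
\kappa=\frac{e^{-i\pi/4}e^{-\pi\nu/2}}{\sqrt{2\pi}}\Gamma(1+i\nu)q.
\end{align}
\end{lemma}
\begin{proof}
If $\kappa=0$, then $A$ is constant, which forces $\nu=0$ and $q=0$. Otherwise let $\mu=|\kappa|^2$ and
$$B_0(z)=\int_0^{e^{i\pi/4}\infty}s^{-i\mu}e^{is^2/2+izs}ds,\qquad A_0=\frac{B_0'+izB_0}{i\bar\kappa}.$$
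This pair solves \eqref{LZ}, because
$$(B_0'+izB_0)'+\mu B_0=i\int_0^{e^{i\pi/4}\infty}\partial_s\big(s^{1-i\mu}e^{is^2/2+izs}\big)ds=0.$$
As $z\to+\infty$, we write $e^{is^2/2}=1+O(s^2)$ and use Euler's integral. This gives $B_0'=O(z^{-2})$ and
$$\bar\kappa A_0=zB_0+O(z^{-2})=ie^{\pi\mu/2}\Gamma(1-i\mu)z^{i\mu}+O(z^{-2}).$$
For $z<0$, we replace the path by the ray $\arg s=-3\pi/4$ followed by the line $|z|+e^{i\pi/4}\R$. The ray contributes $O(1/|z|)$. On the line the integrand is a Gaussian times $s^{-i\mu}e^{-iz^2/2}$, so dominated convergence gives
$$B_0=\sqrt{2\pi}e^{i\pi/4}|z|^{-i\mu}e^{-iz^2/2}+o(1),\qquad z\to-\infty.$$

All solutions of \eqref{LZ} are bounded, since $|A|^2+|B|^2$ is constant. The Wronskian $AB_0-BA_0$ has constant modulus and lies in $L^2(0,\infty)$, so it vanishes. Thus $(A,B)=c_0(A_0,B_0)$ for some $c_0\in\C$. The condition on $A$ forces $\mu=\nu$ and $\bar\kappa=ic_0e^{\pi\nu/2}\Gamma(1-i\nu)$. The condition at $-\infty$ forces $c_0\sqrt{2\pi}e^{i\pi/4}=\bar qe^{-\pi\nu}$. Eliminating $c_0$ gives \eqref{kappa}.
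\end{proof}

\subsection{Asymptotics of $u$}
Let $q=r(k_0)$, substitute $\hat k=1+z/\sqrt\tau$, and set
$$\beta=\frac\nu2\ln(4\tau)+\frac1{2\pi}\int_{-k_0}^{k_0}\ln(k_0-s)\,dL(s),$$
$$A_\tau(z)=e^{i\beta}\overline{a(k)},\qquad B_\tau(z)=e^{i(\tau-\beta)}b(k),\qquad\kappa_\tau=pe^{2i\beta}.$$
Here the subscript $\tau$ is an index. Equation \eqref{keq} expresses $m_k$ through $m$ and $E_1$, which have boundary values in $L^2_{\rm loc}$. So $m_+$ is locally absolutely continuous on $(0,\infty)$ and satisfies the same equation. For bounded $z$, Lemma \ref{decaylemma} and \eqref{vp} give
$$\frac W{\sqrt\tau}=i\begin{pmatrix}0&\bar pe^{-i\tau}\\pe^{i\tau}&0\end{pmatrix}+o(1),\qquad\tau\to\infty,$$
while $(E_1)_+/\sqrt\tau$ is $O(\tau^{-1/4})$ in $L^2(dz)$. The second column of \eqref{keq}, divided by $\hat k\sqrt\tau$, therefore says that $(A_\tau,B_\tau)$ solves \eqref{LZ} with coefficient $\kappa_\tau$, up to an error which tends to zero in $L^1_{\rm loc}(dz)$.

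Let $\kappa$ be any limit point of the bounded family $\kappa_\tau$ as $\tau\to\infty$. Pass to a sequence along which $\kappa_\tau\to\kappa$ and the unit vectors $(A_\tau(0),B_\tau(0))$ converge. By Gronwall's inequality, $(A_\tau,B_\tau)$ converges locally uniformly to a solution $(A,B)$ of \eqref{LZ}. By Lemma \ref{L2lemma}, the functions
$$A_\tau-e^{i\beta}\overline{\delta_-}\quad\text{and}\quad B_\tau-e^{i(\tau-\beta)}b_0$$
are bounded in $L^2(dz)$. For fixed $z\neq0$, we have $\phi-\tau\to z^2/2$ and $e^{-i\beta}\delta_-\to(z-i0)^{-i\nu}$. The latter equals $e^{-\pi\nu}|z|^{-i\nu}$ when $z<0$. Fatou's lemma thus gives \eqref{LZconditions}.

By Lemma \ref{LZlemma}, $\kappa_\tau$ converges to the number $\kappa$ in \eqref{kappa}. Comparison with Lemma \ref{pendulumlemma} shows first that $|p_\infty|^2=\nu$. Since $\tau^{-i\nu}e^{2i\beta}$ does not depend on $\tau$, it then shows that $p_\infty\tau^{-i\nu}=\kappa e^{-2i\beta}$. Inserting this in Lemma \ref{pendulumlemma} and \eqref{vp}, and using $\Gamma(1+i\nu)=i\nu\Gamma(i\nu)$ and \eqref{alphadef}, we obtain
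\begin{align}\label{vIII}
v-iv_\tau=4\A+O(\tau^{-1}),\qquad\A:=\frac{\kappa e^{i(\tau-2\beta)}}{\sqrt\tau}=i\sqrt{\frac\nu\tau}e^{i\alpha},
\end{align}
uniformly for $\tau\geq1$ and $y\geq0$. The real part of this formula, together with \eqref{uv}, is \eqref{secIII}.

It follows that $u\to0$ uniformly: use \eqref{secI} for $x\geq t$, \eqref{secII} for $k_0\leq t^{-1/2}$, and \eqref{secIII} for $k_0\geq t^{-1/2}$.

\section{Proof of Theorem \ref{mainth}: Asymptotics in Sector IV}\label{IVsec}
Let $v_j(\tau)=\partial_y^jv(\tau,0)$ and $e_j=(Z+2-j)/2$.

\begin{lemma}\label{IVlemma}
$v_j=O(\tau^{-e_j})$ for $0\leq j\leq Z+2$ and $\tau\geq1$.
\end{lemma}
\begin{proof}
We show that the statement
\begin{align}\label{bootstrap}
v_j=O(\tau^{-\mu}+\tau^{-e_j}),\qquad0\leq j\leq Z+2,
\end{align}
holds for arbitrarily large $\mu$.

Since $\sqrt\nu\leq|r(k_0)|\leq Cy^{Z+1}$, formula \eqref{vIII} gives $v=O(\tau^{-1})$ on the interval $0\leq y\leq\tau^{-1/(2Z+2)}$. By Lemma \ref{lorentzlemma}, the Taylor polynomial of $v$ of degree $2Z+1$ at $y=0$ is also $O(\tau^{-1})$ there. Rescale the interval to $[0,1]$. All norms on polynomials of a given degree are equivalent, so
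$$v_j=O\big(\tau^{-1+\frac j{2Z+2}}\big),\qquad0\leq j\leq Z+1.$$
Also $v_{Z+2}=O(1)$. This proves the lemma for $j=Z+1$ and $j=Z+2$, and it proves \eqref{bootstrap} with $\mu=\frac12+\frac1{2Z+2}$.

Now assume \eqref{bootstrap} for some $\mu>\frac12$, and let $j\leq Z$. Apply $\partial_y^j$ to \eqref{pendulum} at $y=0$. We have $|\partial_y^j(v-\sin v)|\leq C\max_{i\leq j}|v_i|^3$, $e_{j+2}=e_j-1$, and $e_j\geq1$. Hence $w_j=\sqrt\tau v_j$ satisfies
$$w_j''+w_j=f_j,\qquad f_j=\sqrt\tau\,O\big(\tau^{-3\mu}+\tau^{-\mu-2}+\tau^{-e_j-1}\big).$$
Since $f_j$ is integrable and $w_j\to0$, we have $w_j(\tau)=\int_\tau^\infty\sin(s-\tau)f_j(s)\,ds$. So \eqref{bootstrap} holds with $\mu$ replaced by $\min(3\mu-1,\mu+1)$. The iterates of this map tend to infinity.
\end{proof}

Taylor's formula, with the remainder bounded by Lemma \ref{lorentzlemma}, now gives
$$|v|\leq C\sum_{j=0}^{Z+2}y^j\tau^{-\frac{Z+2-j}2}\leq C\big(y^{Z+2}+\tau^{-\frac{Z+2}2}\big).$$
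For $\zeta=\tanh y\leq\frac12$, the quantities $y$ and $\tau$ are comparable to $\zeta$ and $t$. This proves \eqref{secIV} and completes the proof of Theorem \ref{mainth}.

\section{Solitons}\label{solitonsec}
We finally allow $M$ to have poles, in the setting of \cite[Section 11]{HL}. As there, we insert the poles by the dressing procedure of \cite{FI96}. We first remove all poles but one, or one pair, by the Blaschke product device of \cite{DKKZ}; see also \cite{BJM,CLL}.

\subsection{RH problems with poles}
\begin{assumption}\label{poleassumption}
The finitely many points $\lambda_j\in\C_+\setminus\Gamma$ are distinct, the constants $c_j$ are nonzero, and the set of pairs $(\lambda_j,c_j)$ is invariant under $(\lambda,c)\mapsto(-\bar\lambda,-\bar c)$. If $|\lambda_l|=|\lambda_j|$, then $\lambda_l\in\{\lambda_j,-\bar\lambda_j\}$.
\end{assumption}

We modify \eqref{RHM} by allowing simple poles of $[M]_1$ at $\lambda_j$ and of $[M]_2$ at $\bar\lambda_j$, with
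\begin{align}\label{residues}
\res_{\lambda_j}[M]_1=C_j[M(\lambda_j)]_2,\qquad\res_{\bar\lambda_j}[M]_2=-\bar C_j[M(\bar\lambda_j)]_1.
\end{align}
Unless stated otherwise, $C_j=c_je^{i\phi(\lambda_j)}$. Then
\begin{align}\label{Cjsize}
|C_j|=|c_j|e^{-\gamma_j(x-\zeta_jt)},\qquad\gamma_j=\frac{\im\lambda_j}2(1+|\lambda_j|^{-2}),\qquad\zeta_j=\frac{1-|\lambda_j|^2}{1+|\lambda_j|^2}.
\end{align}

\subsection{Dressing}\label{dressingsec}
Let $\Pi(k)=\prod_j(k-\lambda_j)$. Given complex lines $l_j\subset\C^2$, build a monic matrix polynomial $G(k)$ by multiplying successively on the left by the factors
$$(k-\lambda_j)Q_j+(k-\bar\lambda_j)(I-Q_j).$$
Here $Q_j$ is the orthogonal projection onto the image of $l_j$ under the product of the earlier factors at $\lambda_j$. Then
$$\det G=\Pi\Pi^*,\qquad\ker G(\lambda_j)=l_j,\qquad G(k)=\sigma_2\overline{G(\bar k)}\sigma_2.$$
The coefficients of $G$ are smooth functions of the lines. As the lines range over a compact manifold, these functions are Lipschitz.

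Let $\tilde M$ solve \eqref{RHM} for the data $r_1\Pi/\Pi^*$ and $h\Pi/\Pi^*$, which satisfy Assumption \ref{dataassumption}. Set
\begin{align}\label{dressing}
M=G\tilde M\diag\Big(\frac1\Pi,\frac1{\Pi^*}\Big),\qquad l_j=\C\,\tilde M(\lambda_j)\begin{pmatrix}\Pi^*(\lambda_j)\\-C_j\Pi'(\lambda_j)\end{pmatrix}.
\end{align}
Then $M$ has the jump $J$ and unit determinant. The first condition in \eqref{residues} is $G(\lambda_j)l_j=0$, and the second follows by symmetry. The solution is unique, because the quotient of any other solution by $M$ has neither jumps nor poles. Hence $M$ obeys \eqref{symm}, $M(0)$ is a rotation, and \eqref{udef} defines a smooth function $u$.

Formula \eqref{dressing} also makes sense for $C_j=\infty$. By \eqref{Mtom}, the matrices $\tilde M(\lambda_j)^{\pm1}$ are bounded on the quarter plane. So $M(0)$ is a Lipschitz function of the $C_j$ in the spherical metric, uniformly in $(x,t)$.

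\subsection{Example: Kink and breather}
Suppose that $J=I$. By \eqref{symm} and \eqref{residues}, the function $f=M_{11}+iM_{21}$ satisfies $f(k)=1+i\sum_lC_lf(-\lambda_l)/(k-\lambda_l)$. Let $H_{jl}=C_l/(\lambda_j+\lambda_l)$. Solving for the numbers $f(-\lambda_l)$ and using $H_{jl}-C_l/\lambda_l=-\lambda_jH_{jl}/\lambda_l$, we find $f(0)=\det(I-iH)/\det(I+iH)$.

Let $M^{sol}$ be this rational solution when the only poles in $\C_+$ are $\lambda$ and $-\bar\lambda$, with constants $\mathcal C$ and $-\bar{\mathcal C}$. If $\lambda\in i\R$ there is one pole and we obtain the kink or antikink. Otherwise we obtain the breather. They are, respectively,
\begin{align}\label{usol}
u_{sol}=-4\arctan\frac{\mathcal C}{2\lambda},\qquad u_{sol}=-4\arctan\frac{\re(\mathcal C/\lambda)}{1+\big|\frac{\mathcal C\re\lambda}{2\lambda\im\lambda}\big|^2}.
\end{align}

\subsection{Asymptotics}
Define
$$T_\zeta(k)=\prod_{\zeta_l>\zeta}\frac{k-\lambda_l}{k-\bar\lambda_l},\qquad u_{const}(\zeta)=-2\pi\sum_{\zeta_l>\zeta,\ \lambda_l\in i\R}\sgn(\im c_l).$$

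\begin{theorem}[Asymptotics in the presence of solitons]\label{solitonth}
Under Assumptions \ref{dataassumption} and \ref{poleassumption}, there is a smooth branch $u$ which satisfies \eqref{secI} and \eqref{secII} and for which $u-u_{const}(0)$ satisfies \eqref{secIV}. For small $\epsilon>0$, the following hold uniformly for $0\leq\zeta<1$ and $t>2$.
\begin{enumerate}[$(a)$]
\item If $|\zeta-\zeta_j|\geq\epsilon$ for all $j$, then
$$u=u_{const}(\zeta)-4\sqrt{\frac\nu\tau}\sin\big(\alpha+2\arg T_\zeta(k_0)\big)+O\Big(\frac1{k_0t}\Big).$$
\item If $|\zeta-\zeta_j|\leq\epsilon$, let $T=T_{\zeta_j}$, and define $M^{sol}$ and $u_{sol}$ using $\lambda=\lambda_j$ and $\mathcal C=C_jT(\lambda_j)^2\delta(\lambda_j)^{-2}$. Then
$$u=u_{const}(\zeta_j)+u_{sol}-4\sqrt{\frac\nu\tau}\im\Big[e^{i\alpha}T^2\big((M^{sol}_{12})^2+(M^{sol}_{22})^2\big)\Big]_{k=k_0}+O\Big(\frac{\ln t}t\Big).$$
\end{enumerate}
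In particular, the topological charge of $u$ is $-u_{const}(0)/2\pi$.
\end{theorem}

\begin{remark}\upshape
In \cite{HL} the term of order $t^{-1/2}$ is given by a recursion over the poles. We compute it directly and do not rederive the recursion. The sum defining $u_{const}$ is printed there without the restriction $\lambda_l\in i\R$. The restriction is needed because, as noted in the proof in \cite{HL}, breathers carry no charge.
\end{remark}

For part $(b)$ we need the pole-free solution at nonreal points. With $\A$ as in \eqref{vIII}, let
$$F(k)=\frac{F_0}{\hat k-1}-\frac{\bar F_0}{\hat k+1},\qquad F_0=\begin{pmatrix}0&\bar\A\\-\A&0\end{pmatrix}.$$

\begin{lemma}\label{Mklemma}
Fix $k\in\C_+\setminus\Gamma$. As $t\to\infty$, uniformly for $\zeta$ in compact subsets of $(0,1)$, the solution of \eqref{RHM} satisfies
$$M(k)=\big(I+F(k)+O(t^{-1}\ln t)\big)\delta(k)^{\sigma_3},\qquad M(0)=I+F(0)+O(t^{-1}).$$
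\end{lemma}
\begin{proof}
The second formula restates \eqref{secIII}. By \eqref{Mtom} and Lemma \ref{reductionlemma}, $M(k)=m(k)+O(t^{-1})$, so we consider $m$. Lemma \ref{lorentzlemma} and Cauchy's estimates show that $m_y$ and $m_{yy}$ are bounded at $k$. The $(12)$ entry of \eqref{keq} gives
\begin{align}\label{m12}
m_{12}=\frac{v+i\hat kv_\tau}{2(\hat k^2-1)}m_{22}+O\Big(\frac{\tau^{-1/2}+|m_{12}|+|\partial_ym_{12}|+|v_y|}\tau\Big).
\end{align}
By \eqref{vIII}, it follows that $m_{12}=F_{12}m_{22}+O(\tau^{-1})$. In the same way, $m_{21}=F_{21}m_{11}+O(\tau^{-1})$. Since $\det m=1$, it remains to show that $m_{22}=\delta^{-1}+O(\tau^{-1}\ln\tau)$.

By \eqref{kappa}, $\A$ is smooth in $y>0$ and $\partial_y^j\A=O(\tau^{-1/2}\ln^j\tau)$. The functions $v-4\re\A$ and $m_{12}-F_{12}m_{22}$ are thus $O(\tau^{-1})$ with bounded second $y$-derivatives. By Taylor's formula with step $\tau^{-1/2}$, their first $y$-derivatives are $O(\tau^{-1/2})$. So $v_y$ and $\partial_ym_{12}$ are $O(\tau^{-1/2}\ln\tau)$. Now \eqref{lax} and \eqref{m12} give
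\begin{align*}
\partial_\tau m_{22}&=-\frac i{4\hat k}\Big(\sin v+i\hat kv_\tau+\frac{i\hat kv_y}\tau\Big)m_{12}+\frac{i(\cos v-1)}{4\hat k}m_{22}\\
&=\frac{i\hat k(v_\tau^2-v^2)+2vv_\tau}{8(\hat k^2-1)}m_{22}+O\Big(\frac{\ln\tau}{\tau^2}\Big).
\end{align*}
Since $v_{\tau\tau}+v=O(\tau^{-3/2})$, the last coefficient is $\Theta_\tau+O(\tau^{-2})$, where
$$\Theta=\frac{i\hat kvv_\tau+v^2}{8(\hat k^2-1)}=O(\tau^{-1}).$$
Hence $(e^{-\Theta}m_{22})_\tau=O(\tau^{-2}\ln\tau)$. The function $m_{22}-\delta^{-1}\in H^2_+$ has boundary values $\overline{a-\delta_-}$, so it tends to zero for each $y$ by Lemma \ref{L2lemma}. Integrating from $\tau$ to $\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solitonth}]
We may assume that $\xi$ is large. Suppose first that $|\zeta-\zeta_l|\geq\epsilon$ for all $l$, allowing $x\geq t$, and put $T=T_\zeta$. Replace $C_l$ by $0$ if $\zeta_l<\zeta$ and by $\infty$ if $\zeta_l>\zeta$. By \eqref{Cjsize} and Section \ref{dressingsec}, this changes $M(0)$ by $O(e^{-c\xi})$. If $C_l=0$, then $M$ has no pole at $\lambda_l$. If $C_l=\infty$, then $[M]_2$ vanishes at $\lambda_l$. So after the replacement $M'=MT^{\sigma_3}$ has no poles, and it solves \eqref{RHM} for the data $T^2r_1$ and $T^2h$. Let $u'$ be the corresponding solution. Since $T(0)=\pm1$,
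\begin{align}\label{uuprime}
u=u'+O(e^{-c\xi})\pmod{2\pi}.
\end{align}
Theorem \ref{mainth} applies to $u'$, and $|T|=1$ on $\R$. This gives $(a)$ modulo $2\pi$.

In case $(b)$, make the same replacement for all $l$ with $\zeta_l\neq\zeta_j$. Then \eqref{uuprime} still holds, but $M'$ keeps the poles $\lambda_j$ and $-\bar\lambda_j$, with their constants multiplied by $T^2$. Write $M'$ in the form \eqref{dressing}, with $\Pi$ built from these poles only. Lemma \ref{Mklemma} applies to the pole-free factor $\tilde M$, with the same $\delta$ and with $\A$ multiplied by $(T^2\Pi/\Pi^*)(k_0)$.

Let $G_0$ and $G_1$ be the polynomials obtained when $\tilde M$ is replaced by $\delta^{\sigma_3}$ and by $(I+F)\delta^{\sigma_3}$, respectively, in the definition of the lines. Then
$$G_0=M^{sol}\diag(\Pi,\Pi^*),\qquad G_1=G_0+O(t^{-1/2}),\qquad G=G_1+O(t^{-1}\ln t).$$
At each zero of $\Pi$, the residue of $G_0^{-1}$ has range $\ker G_0$, which $I+F$ maps to $\ker G_1$. So the rational function $G_1(I+F)G_0^{-1}$ is regular there, and by symmetry also at the zeros of $\Pi^*$. It therefore equals $I$ plus its principal parts at $\pm k_0$. Evaluating at $k=0$ and using $G_0(-k_0)=\pm\overline{G_0(k_0)}$, we get
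$$M'(0)M^{sol}(0)^{-1}=I-2\re\big(G_0(k_0)F_0G_0(k_0)^{-1}\big)+O(t^{-1}\ln t).$$
The diagonal factor in $G_0$ cancels the factor $\Pi/\Pi^*$ in $F_0$, and $M^{sol}_{21}=-\overline{M^{sol}_{12}}$ on $\R$. The left-hand side is a rotation close to $I$, and its $(21)$ entry is
$$\sin\frac{u'-u_{sol}}2=2\re\Big[\A T^2\big((M^{sol}_{12})^2+(M^{sol}_{22})^2\big)\Big]_{k=k_0}+O(t^{-1}\ln t),$$
where $\A$ again refers to the original data. This gives $(b)$ modulo $2\pi$.

By continuity, the missing multiple of $2\pi$ is constant in each of the sectors considered. In the one containing Sector I we have $T=1$, so \eqref{uuprime} holds modulo $4\pi$, and we choose the branch which makes the constant zero. On the ray $\zeta=\zeta_j+\epsilon$, formula \eqref{usol} gives $u_{sol}\to0$. On the ray $\zeta=\zeta_j-\epsilon$, it gives $u_{sol}\to0$ for a breather. For $\lambda_j\in i\R$ it gives $u_{sol}\to-2\pi\sgn(\im c_j)$, because $e^{i\phi}T^2\delta^{-2}>0$ at $\lambda_j$. Matching along these rays shows that the constants are given by $u_{const}$.

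Finally, \eqref{uuprime} and Theorem \ref{mainth} give the formula in Sector I, the formula in Sector II for $\zeta$ near $1$, and the formula in Sector IV for $\zeta$ near $0$. For other values of $\zeta$, the last two formulas only assert that $u$ is bounded, which follows from $(a)$ and $(b)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R. Beals and R. R. Coifman, Scattering and inverse scattering for first order systems, {\it Comm. Pure Appl. Math.} {\bf 37} (1984), 39--90.

\bibitem{BJM} M. Borghese, R. Jenkins, and K. D. T.-R. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schr\"odinger equation, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 35} (2018), 887--920.

\bibitem{CLL} G. Chen, J. Liu, and B. Lu, Long-time asymptotics and stability for the sine-Gordon equation, arXiv:2009.04260.

\bibitem{CVZ} P.-J. Cheng, S. Venakides, and X. Zhou, Long-time asymptotics for the pure radiation solution of the sine-Gordon equation, {\it Comm. Partial Differential Equations} {\bf 24} (1999), 1195--1262.

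\bibitem{DKKZ} P. Deift, S. Kamvissis, T. Kriecherbauer, and X. Zhou, The Toda rarefaction problem, {\it Comm. Pure Appl. Math.} {\bf 49} (1996), 35--83.

\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann-Hilbert problems. Asymptotics for the MKdV equation, {\it Ann. of Math.} {\bf 137} (1993), 295--368.

\bibitem{D} J.-M. Delort, Existence globale et comportement asymptotique pour l'\'equation de Klein-Gordon quasi lin\'eaire \`a donn\'ees petites en dimension 1, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 34} (2001), 1--61.

\bibitem{DM} M. Dieng and K. D. T.-R. McLaughlin, Long-time asymptotics for the NLS equation via dbar methods, arXiv:0805.2807.

\bibitem{Do} Y. Do, A nonlinear stationary phase method for oscillatory Riemann-Hilbert problems, arXiv:0910.2533.

\bibitem{FI92} A. S. Fokas and A. R. Its, An initial-boundary value problem for the sine-Gordon equation in laboratory coordinates, {\it Theoret. and Math. Phys.} {\bf 92} (1992), 964--978.

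\bibitem{FI96} A. S. Fokas and A. R. Its, The linearization of the initial-boundary value problem of the nonlinear Schr\"odinger equation, {\it SIAM J. Math. Anal.} {\bf 27} (1996), 738--764.

\bibitem{HL} L. Huang and J. Lenells, Construction of solutions and asymptotics for the sine-Gordon equation in the quarter plane, arXiv:1710.01530.

\bibitem{I} A. R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, {\it Dokl. Akad. Nauk SSSR} {\bf 261} (1981), 14--18.

\bibitem{K} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions, {\it Comm. Pure Appl. Math.} {\bf 38} (1985), 631--641.

\bibitem{L} J. Lenells, Matrix Riemann-Hilbert problems with jumps across Carleson contours, {\it Monatsh. Math.} {\bf 186} (2018), 111--152.

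\bibitem{LS} H. Lindblad and A. Soffer, A remark on asymptotic completeness for the critical nonlinear Klein-Gordon equation, arXiv:math/0510643.

\bibitem{M} E. Majorana, Atomi orientati in campo magnetico variabile, {\it Nuovo Cimento} {\bf 9} (1932), 43--50.

\bibitem{V} G. G. Varzugin, Asymptotics of oscillatory Riemann-Hilbert problems, {\it J. Math. Phys.} {\bf 37} (1996), 5869--5892.

\bibitem{ZM} V. E. Zakharov and S. V. Manakov, Asymptotic behavior of non-linear wave systems integrated by the inverse scattering method, {\it Soviet Phys. JETP} {\bf 44} (1976), 106--112.

\bibitem{Z} X. Zhou, The Riemann-Hilbert problem and inverse scattering, {\it SIAM J. Math. Anal.} {\bf 20} (1989), 966--986.

\end{thebibliography}

\end{document}
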